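\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newcommand{\goal}{\mathit{Goal}}
\newcommand{\en}{\mathit{en}}
\newcommand{\St}{\mathit{St}}
\newcommand{\Win}{\mathit{Win}}
\newcommand{\fire}{\mathit{fire}}
\newcommand{\reach}{\mathit{reach}}

\begin{document}

\title{Covering Set Reduction for Two-Player Reachability Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The stable reductions of B{\o}nneland, Jensen, Larsen, Mu\~niz and Srba preserve the winner of a reachability game, but they never prune a state in which both players can move. We replace their eight conditions by three that are together strictly weaker and that allow the actions of both players to be pruned in such states. The new conditions preserve the winner for a larger class of objectives, and in particular the optimal worst-case cost of reaching the goal. On terminating race-free games they are also necessary for this class. For weighted Petri net games with inhibitor arcs we compute such a reduction in polynomial time per marking. On a family of nets where every stable reduction keeps at least $4^n$ markings, the algorithm keeps $2n+3$.
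\end{abstract}

\maketitle

\section{Introduction}

A concurrent system with $n$ independent actions has $2^n$ states that differ only in which of the actions have occurred. Partial order reductions~\cite{God96,Pel93,Val91} avoid most of them by exploring only some of the enabled actions in each state. Games make this harder, because the order of actions determines what a player knows when making a choice. B{\o}nneland, Jensen, Larsen, Mu\~niz and Srba~\cite{BJL21a} gave eight conditions, defining \emph{stable} reductions, and proved that they preserve the winner of a reachability game. The first condition forbids any pruning in a \emph{mixed} state, where both players have an enabled action. When controller and environment run concurrently, nearly all states may be mixed.

Our main contribution is a preservation theorem without this restriction. It rests on an asymmetry of the game: the environment can override the controller at any time, so it loses nothing by postponing actions that commute with the controller's next move. We turn this observation into three conditions that define \emph{covering} reductions. Every stable reduction is covering (Theorem~\ref{thm:stable}). Covering reductions preserve the winner for all \emph{admissible} objectives, which include reachability within any bounds on steps or cumulative costs (Theorem~\ref{thm:main}). The converse holds for terminating race-free games, among them all terminating games without mixed states, so there the conditions cannot be weakened (Theorem~\ref{thm:exact}). We then give an algorithm for Petri net games (Theorem~\ref{thm:alg}) and show that it can be exponentially better than every stable reduction, with or without mixed states (Theorem~\ref{thm:size}).

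\emph{Related Work.}
The closest work is~\cite{BJL21a}, from which we take the game model. Our uncontested actions refine the idea behind its safe actions. The same authors carried their method over to timed games~\cite{BJL21b}, which we do not consider. Neele et al.~\cite{NWWV22} reduce turn-based parity games. They require a key event, that is, a stubborn event that no sequence of nonstubborn events disables. In the direct turn-based encoding of our games, proposals alternate with responses and every move disables all of its alternatives, so this requirement forces full expansion. The reduction of van der Sanden et al.~\cite{SGRB22} for supervisory control concerns nonblockingness, where the goal must stay reachable but need not be forced. We know of no earlier reduction for the games of~\cite{BJL21a} that prunes mixed states.

Several ingredients have known counterparts. Asking that a sequence have \emph{some} equivalent reordering with a retained first action is the idea of source sets, due to Abdulla et al.~\cite{AAJS17a}, and Theorem~\ref{thm:exact} is a game analogue of their necessity result~\cite{AAJS17b}. Race-freeness comes from concurrent games on event structures~\cite{CGW12}. Our closure properties of objectives resemble saturation in the game semantics of concurrency~\cite{GM08}. The algorithm follows Valmari's deletion scheme~\cite{Val88} and approximates fireability in the manner of the delete relaxation in planning~\cite{BG01}.

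\section{Preliminaries}

\begin{defi}[Game Labelled Transition System~\cite{BJL21a}]
A GLTS is a tuple $G=(\mathcal S,A_1,A_2,\to,\goal)$. Here $\mathcal S$ is a possibly infinite set of states, $\goal\subseteq\mathcal S$, the sets $A_1,A_2$ of actions of players 1 and 2 are finite and disjoint, and ${\to}\subseteq\mathcal S\times A\times\mathcal S$ is a deterministic transition relation, where $A=A_1\cup A_2$.
\end{defi}

We write $\en_i(s)$ for the actions of $A_i$ enabled in $s$, and $\en(s)=\en_1(s)\cup\en_2(s)$. A state is a \emph{player $i$ state} if player $i$ has an enabled action and the opponent has none. It is \emph{mixed} if both have one, and a \emph{deadlock} if neither has. In each round, player 1 must propose an enabled action of hers if there is one. Player 2 then either accepts the proposal or executes an enabled action of his own.

A \emph{history} from $s$ is a word $x\in A^*$ that is executable from $s$ and executes no action in a goal state. Its end state is denoted by $s\cdot x$, and $x$ is \emph{successful} if $s\cdot x\in\goal$. An \emph{infinite history} is an infinite word all of whose finite prefixes are histories. A \emph{play} is an infinite history or a history ending in a goal state or a deadlock. A state \emph{diverges} if it has an infinite history in $A_2^\omega$.

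We write $x\sqsubseteq y$ if no action occurs more often in $x$ than in $y$. We write $x\equiv_s y$ if $x$ and $y$ are histories from $s$, are permutations of each other, and satisfy $s\cdot x=s\cdot y$. If $xyz$ is a history from $s$ and $y\equiv_{s\cdot x}y'$, then $xyz\equiv_s xy'z$.

\begin{defi}[Strategy and Objective]
A \emph{strategy} at $s$ assigns a proposal to every history from $s$ that ends in a non-goal state with an enabled player 1 action. Its \emph{outcomes} are the plays in which every player 1 action is the proposed one. An \emph{objective} at $s$ is a set $\Omega$ of successful histories from $s$. Player 1 \emph{achieves} $\Omega$ if some strategy has all its outcomes in $\Omega$.
\end{defi}

\emph{Plain reachability} is the objective that contains all successful histories. Memoryless strategies suffice for it, so player 1 achieves it exactly when $s$ is winning in the sense of~\cite{BJL21a}.

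\begin{defi}[Reduced Game]
A \emph{reduction} is a map $\St:\mathcal S\to2^A$. The game $G_\St$ retains the transitions $s\xrightarrow{a}s'$ of $G$ with $a\in\St(s)$. We put $K_i(s)=\en_i(s)\cap\St(s)$. The reduction \emph{preserves} $\Omega$ if player 1 achieves $\Omega$ either in both $G$ and $G_\St$ or in neither.
\end{defi}

\begin{defi}[Admissible Objective]
An objective $\Omega$ at $s$ is \emph{admissible} if it is closed under the following rules.
\begin{itemize}
\item[\textbf{O1}] If $xyz\in\Omega$, $y\in A_1^*\cup A_2^*$ and $y\equiv_{s\cdot x}y'$, then $xy'z\in\Omega$.
\item[\textbf{O2}] If $xauz\in\Omega$, $a\in A_1$, $u\in A_2^*$ and $au\equiv_{s\cdot x}ua$, then $xuaz\in\Omega$.
\item[\textbf{O3}] If $xyz\in\Omega$, $y\in A_1^+$, $y'\sqsubseteq y$ and $xy'$ is a successful history, then $xy'\in\Omega$.
\end{itemize}
\end{defi}

Thus player 1 is not harmed by reordering consecutive actions of one player, by seeing the opponent's actions earlier, or by finishing with only part of the actions she was about to play. In \textbf{O3} the word $y'$ is nonempty, since $s\cdot x\notin\goal$.

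\begin{exa}\label{ex:cost}
Plain reachability is admissible. Call $c:A^*\to\mathbb R$ a \emph{cost function} if $x\sqsubseteq y$ implies $c(x)\le c(y)$. Length is one, and so is any sum of nonnegative action weights. The successful histories with $c(x)\le k$ form an admissible objective. Intersections of admissible objectives are admissible, so several budgets may be imposed at once. The requirement that every $a$ be preceded by some $b$, for given $a\in A_1$ and $b\in A_2$, is admissible too.
\end{exa}

For an objective $\Omega$ at $s$ and $n\in\mathbb N$, we define a set $\Win_n$ of histories from $s$ by downward recursion on length. A history $x$ with end state $r$ belongs to $\Win_n$ iff $|x|\le n$ and either $x\in\Omega$ or all of the following hold:
\begin{itemize}
\item $r$ is neither a goal state nor a deadlock,
\item $xb\in\Win_n$ for all $b\in\en_2(r)$, and
\item if $\en_1(r)\ne\emptyset$, then $xa\in\Win_n$ for some $a\in\en_1(r)$.
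\end{itemize}

\begin{lem}\label{lem:horizon}
Player 1 achieves $\Omega$ iff $\varepsilon\in\Win_n$ for some $n$.
\end{lem}
\begin{proof}
If $\varepsilon\in\Win_n$, she can keep the history in $\Win_n$. Every outcome is then finite and ends in a goal state or a deadlock, so it lies in $\Omega$. Conversely, take a strategy that achieves $\Omega$. The prefixes of its outcomes form a finitely branching tree with no infinite branch. By K\"onig's lemma the tree has a finite height $n$, and by downward induction all its nodes lie in $\Win_n$.
\end{proof}

\begin{lem}\label{lem:closure}
Let $\Omega$ be admissible.
\begin{enumerate}
\item If $x\in\Win_n$, $u\in A_2^*$ and $xu$ is a history, then $xu\in\Win_n$. In particular, $s\cdot x$ does not diverge.
\item The set $\Win_n$ is closed under \textbf{O1}, \textbf{O2} and \textbf{O3}.
\end{enumerate}
\end{lem}
\begin{proof}
Part (1) follows from the definition by induction on $|u|$, and from the length bound. For \textbf{O1} and \textbf{O2}, let $h\in\Win_n$ be rewritten to $h'$. The two histories have the same length and end state, and $hz\in\Omega$ implies $h'z\in\Omega$ for every $z$. Downward induction on $|z|$ shows that $hz\in\Win_n$ implies $h'z\in\Win_n$, and we take $z=\varepsilon$. For \textbf{O3}, every member of $\Win_n$ is a prefix of a member of $\Omega$. So $xyz\in\Win_n$ gives $xy'\in\Omega$, and $|xy'|\le n$.
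\end{proof}

Finally, we single out the actions that player 2 cannot spoil by interrupting.

\begin{defi}[Uncontested Action]
An action $a\in A_1$ is \emph{uncontested} in $r$ if $ua\equiv_r au$ for every history $u\in A_2^*$ from $r$. A word $a_1\cdots a_k\in A_1^*$ is uncontested in $r$ if each $a_j$ is uncontested in $r\cdot a_1\cdots a_{j-1}$.
\end{defi}

The case $u=\varepsilon$ shows that an uncontested word is a history. In a non-goal player~1 state, every enabled action is uncontested.

\begin{lem}\label{lem:uncontested}
Let $\Omega$ be admissible. If $v$ is uncontested in $s\cdot x$ and $xv\in\Win_n$, then $x\in\Win_n$.
\end{lem}
\begin{proof}
By induction on $|v|$ it suffices to treat a single action $v=a$. For every history $u\in A_2^*$ from $s\cdot x$, Lemma~\ref{lem:closure} gives first $xau\in\Win_n$ and then $xua\in\Win_n$. In particular $|u|<n$. If $x\notin\Win_n$, choose a longest such $u$ with $xu\notin\Win_n$. The state $s\cdot xu$ is neither a goal state nor a deadlock, because $xua$ is a history. All extensions of $xu$ by one player 2 action lie in $\Win_n$, and so does $xua$. Hence $xu\in\Win_n$, a contradiction.
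\end{proof}

\section{Covering Reduction}

Our conditions say how the sequences that one player can execute alone must be represented in the reduced game.

\begin{defi}[Covering Reduction Conditions]
A reduction $\St$ is \emph{covering} if the following hold at every state $s\notin\goal$.
\begin{itemize}
\item[\textbf{C1}] For every history $w\in A_1^+$ from $s$ that ends in a goal state or a player 2 state, there are $a\in K_1(s)$ and a word $v$ uncontested in $s\cdot a$ such that
\begin{itemize}
\item[(a)] $av\equiv_s w_0$ for some prefix $w_0$ of $w$, or
\item[(b)] $av$ is successful and $av\sqsubseteq w$.
\end{itemize}
\item[\textbf{C2}] If $\en_2(s)\ne\emptyset$, then for every history $u\in A_2^*$ from $s$ whose end state is a goal state or is not a player 2 state,
\begin{itemize}
\item[(a)] $u\equiv_s bu'$ for some $b\in K_2(s)$ and some $u'$, or
\item[(b)] $K_1(s)\ne\emptyset$ and $ua\equiv_s au$ for all $a\in K_1(s)$.
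\end{itemize}
\item[\textbf{C3}] If $s$ diverges, then
\begin{itemize}
\item[(a)] $s\cdot b$ diverges for some $b\in K_2(s)$, or
\item[(b)] $K_1(s)\ne\emptyset$ and $s\cdot a$ diverges for all $a\in K_1(s)$.
\end{itemize}
\end{itemize}
\end{defi}

By \textbf{C1}, player 1 can start with a retained action and then catch up with her original plan, whatever her opponent does meanwhile. By \textbf{C2}, player 2 can either start his plan with a retained action or postpone the whole plan by one round. Condition \textbf{C3} does the same for his infinite plans. Taking $u=\varepsilon$ in \textbf{C2} shows that $K_1(s)\ne\emptyset$ in every non-goal mixed state. The set $K_2(s)$ may be empty there.

\begin{exa}
Consider two independent components that each make one move. In the first, player 1 chooses between $a$ and $a'$. In the second, her action $c$ competes with the player 2 action $d$. Of the four final states, those reached by $ac$ and by $a'd$ are goal states. The initial state $s$ is mixed, and player 1 wins by proposing $c$ and responding to the result.

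The set $\St(s)=\{c,d\}$ satisfies the conditions. The words relevant to \textbf{C1} are $ac$ and $ca$, and $a$ is uncontested in $s\cdot c$. Those relevant to \textbf{C2} are $\varepsilon$ and $d$. In contrast, player 1 loses with $\St(s)=\{a,a',d\}$, although $a$ and $a'$ commute with $c$ and $d$. Here \textbf{C1} fails because $c$ is contested in $s\cdot a$.
\end{exa}

For the next two lemmas, fix a covering reduction, an admissible objective $\Omega$ at $s$, and $n\in\mathbb N$. Write $\Win=\Win_n$. Define $\Win'$ on all histories of $G$ from $s$ by the same recursion, with $K_i(r)$ in place of $\en_i(r)$ and with deadlocks taken in $G_\St$. On histories of $G_\St$, this is the set $\Win_n$ of the reduced game. The sets $\Win$ and $\Win'$ agree on successful histories and on histories longer than $n$. Both lemmas are proved by downward induction on length.

\begin{lem}\label{lem:forward}
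$\Win\subseteq\Win'$.
\end{lem}
\begin{proof}
Let $x\in\Win$ with $r=s\cdot x\notin\goal$. By the induction hypothesis, $xb\in\Win'$ for all $b\in K_2(r)$.

\emph{Case (1): $\en_1(r)\ne\emptyset$.} Extend $x$ by player 1 actions, staying in $\Win$, until a goal state is reached or she has no enabled action. The length bound makes this stop. We obtain a history $w\in A_1^+$ from $r$ with $xw_0\in\Win$ for all prefixes $w_0$ of $w$. No member of $\Win$ ends in a non-goal deadlock, so \textbf{C1} applies to $w$ and yields $a$ and $v$. Lemma~\ref{lem:closure}(2) gives $xav\in\Win$, by \textbf{O1} in case (a) and by \textbf{O3} in case (b). Lemma~\ref{lem:uncontested} gives $xa\in\Win$, and so $xa\in\Win'$ by the induction hypothesis. As $a\in K_1(r)$, we have $x\in\Win'$.

\emph{Case (2): $\en_1(r)=\emptyset$.} Then $\en_2(r)\ne\emptyset$, and we only need $K_2(r)\ne\emptyset$. Since $r$ does not diverge, some history $u\in A_2^*$ from $r$ ends in a goal state or in a state with no enabled player 2 action. Condition \textbf{C2} applies to $u$. Its alternative (b) is impossible, so (a) supplies an element of $K_2(r)$.
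\end{proof}

\begin{lem}\label{lem:backward}
$\Win'\subseteq\Win$.
\end{lem}
\begin{proof}
Let $x\in\Win'$ with $r=s\cdot x\notin\goal$. By the induction hypothesis, $xb\in\Win$ for all $b\in K_2(r)$, and if $K_1(r)\ne\emptyset$ we can fix $a\in K_1(r)$ with $xa\in\Win$. If $\en_2(r)=\emptyset$, then $a$ exists because $r$ is not a deadlock of $G_\St$, and $x\in\Win$ follows.

Let $\en_2(r)\ne\emptyset$ and suppose $x\notin\Win$. By \textbf{C3} and Lemma~\ref{lem:closure}(1), the state $r$ does not diverge. Append player 2 actions to $x$ for as long as the result is a history outside $\Win$. This stops with some $u\in A_2^*$ such that $xu\notin\Win$ and
\begin{equation}\label{eq:max}
xub\in\Win\quad\text{whenever $b\in A_2$ and $xub$ is a history.}
\end{equation}
If $r\cdot u$ were a non-goal player 2 state, \eqref{eq:max} would give $xu\in\Win$. Hence \textbf{C2} applies to $u$.

In case (a) we have $u\equiv_r bu'$ with $xb\in\Win$. Lemma~\ref{lem:closure} gives $xbu'\in\Win$ and then, by \textbf{O1}, $xu\in\Win$.

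In case (b) the action $a$ exists and $ua\equiv_r au$. Lemma~\ref{lem:closure} gives $xau\in\Win$ and then, by \textbf{O2}, $xua\in\Win$. In particular $r\cdot u$ is neither a goal state nor a deadlock. Together with \eqref{eq:max}, this gives $xu\in\Win$.

Both cases contradict the choice of $u$.
\end{proof}

The main theorem follows.

\begin{thm}[Strategy Preservation for Covering Reductions]\label{thm:main}
Let $G$ be a GLTS, $\St$ a covering reduction and $\Omega$ an admissible objective at a state $s$. Player~1 achieves $\Omega$ in $G$ iff she achieves it in $G_\St$. In particular, the two games have the same winning states.
\end{thm}
\begin{proof}
Apply Lemma~\ref{lem:horizon} to both games, and Lemmas~\ref{lem:forward} and~\ref{lem:backward} for each $n$.
\end{proof}

\begin{cor}[Cost Preservation]
Let $c$ be a cost function, and let unsuccessful plays cost $\infty$. If $\St$ is covering, then at every state the value $\inf_\sigma\sup\{c(x)\mid x\text{ is an outcome of }\sigma\}$ is the same in $G$ and $G_\St$.
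\end{cor}
\begin{proof}
The value is the infimum of the $k\in\mathbb R$ for which player 1 achieves the objective $c(x)\le k$ of Example~\ref{ex:cost}.
\end{proof}

We next check that Theorem~\ref{thm:main} contains the preservation theorems of~\cite{BJL21a}. Write $B=A\setminus\St(s)$. A reduction is \emph{stable} if it satisfies the following at every state $s$.
\begin{itemize}
\item[\textbf{I}] If $s$ is mixed, then $\en(s)\subseteq\St(s)$.
\item[\textbf{W}] If $w\in B^*$, $a\in\St(s)$ and $s\xrightarrow{wa}r$, then $s\xrightarrow{aw}r$.
\item[\textbf{R}] If $s\notin\goal$, then no word of $B^*$ leads from $s$ to a goal state. (In~\cite{BJL21a} this is phrased as containment of a set of interesting actions.)
\item[\textbf{G1}] If $\en_2(s)=\emptyset$, $w\in B^*$ and $s\xrightarrow{w}r$, then $\en_2(r)=\emptyset$.
\item[\textbf{G2}] The same holds with $\en_1$ in place of $\en_2$.
\item[\textbf{S}] Either $\en_1(s)\subseteq\St(s)$, or every $a\in K_1(s)$ is \emph{safe}. This means that $\en_2(s)=\emptyset$ and, for all $w\in(A_1\setminus\{a\})^*$ with $s\xrightarrow{w}r$ and $s\xrightarrow{aw}r'$, if $\en_2(r)=\emptyset$ then $\en_2(r')=\emptyset$.
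\item[\textbf{V}] If a word of $A_2^*$ leads from $s$ to a goal state, then $\en_2(s)\subseteq\St(s)$.
\item[\textbf{D}] If $\en_2(s)\ne\emptyset$, then some $b\in K_2(s)$ is enabled after every word of $B^*$ that is executable from $s$.
\end{itemize}

\begin{thm}[Stable Reductions Are Covering]\label{thm:stable}
At every non-goal state $s$, these eight conditions imply \textbf{C1}--\textbf{C3}. If $G$ has no mixed states, then \textbf{S} is not needed.
\end{thm}
\begin{proof}
If $\en(s)\subseteq\St(s)$, every nonempty history starts with a retained action. This gives alternative (a) of each condition, with $v=\varepsilon$ in \textbf{C1}. The case $u=\varepsilon$ of \textbf{C2} arises only if $s$ is mixed, and then (b) holds. So assume $\en(s)\not\subseteq\St(s)$. By \textbf{I}, two cases remain.

\emph{Case (1): $s$ is a player 1 state.} Only \textbf{C1} needs proof. By \textbf{R} and \textbf{G1}, the word $w$ has a prefix $va$ with $v\in B^*$ and $a\in\St(s)$. By \textbf{W}, the word $av$ is executable and leads to $s\cdot va$. Let $v'$ be the longest prefix of $v$ for which $av'$ is a history. Then either $v'=v$ and $av'\equiv_s va$, or $av'$ is successful and $av'\sqsubseteq w$. By \textbf{G1} and \textbf{S}, each action of $v'$ in $av'$ is executed in a player 1 state, which is automatic if there are no mixed states. Hence $v'$ is uncontested in $s\cdot a$.

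\emph{Case (2): $s$ is a player 2 state.} Condition \textbf{C1} is vacuous. By \textbf{V}, every word of $A_2^*$ executable from $s$ is an unsuccessful history. Let $u$ be a history over $A_2$ that is infinite or as in \textbf{C2}. If $u=vbu'$ with $v\in B^*$ and $b\in\St(s)$, then $vb\equiv_s bv$ by \textbf{W}, which gives (a). Otherwise $u$ is a word over $B$. By \textbf{G2} and \textbf{D}, all its finite prefixes end in player 2 states, so $u$ is infinite. For the action $b$ from \textbf{D}, Condition \textbf{W} shows that $bv$ is executable for every finite prefix $v$ of $u$. Thus $s\cdot b$ diverges.
\end{proof}

We finish the section with a converse. A GLTS is \emph{race-free} if $ab\equiv_s ba$ for all $s\notin\goal$, $a\in\en_1(s)$ and $b\in\en_2(s)$. Every game without mixed states is race-free. A GLTS is \emph{terminating} if every play is a successful history, so that the winner is decided by the objective alone.

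\begin{thm}[Characterisation for Race-Free GLTS]\label{thm:exact}
A reduction of a terminating race-free GLTS preserves all admissible objectives at all states iff it is covering.
\end{thm}
\begin{proof}
One direction is Theorem~\ref{thm:main}. For the other, let $\St$ preserve all admissible objectives. Condition \textbf{C3} is vacuous.

Every $a\in\en_1(s)$ with $s\notin\goal$ is uncontested in $s$. Indeed, let $bu\in A_2^+$ be a history from $s$. By race-freeness, $s\cdot b$ is a non-goal state that enables $a$, and induction on the length of the history gives $bua\equiv_s bau\equiv_s abu$.

For a history $x$ from $s$, let $h_i(x)$ be its longest prefix in $A_i^*$. Rule \textbf{O1} changes $h_i(x)$ only up to $\equiv_s$.

\emph{Condition \textbf{C2}.} Suppose it fails for $s$ and $u$. Since all enabled player 1 actions are uncontested, the failure of (b) means that $K_1(s)=\emptyset$. Let
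\[
D=\{h\mid hh'\equiv_s u\text{ for some }h'\},\qquad
\Omega=\{x\text{ successful}\mid h_2(x)\notin D\}.
\]
The set $D$ is closed under prefixes and under $\equiv_s$. Rule \textbf{O2} keeps or extends $h_2(x)$, and \textbf{O3} keeps it. Hence $\Omega$ is admissible.

In $G$, player 2 can execute $u$ and then, unless a goal state has been reached, accept a proposal. The outcome has $h_2(x)=u\in D$, so player 1 does not achieve $\Omega$. In $G_\St$, every successful history from $s$ starts with some $b\in K_2(s)$. As (a) fails, $b\notin D$, so the history lies in $\Omega$. Player 1 achieves plain reachability in $G$, hence in $G_\St$. She therefore achieves $\Omega$ in $G_\St$, a contradiction.

\emph{Condition \textbf{C1}.} Let $s$ and $w$ be as in \textbf{C1}. Let $\Omega$ consist of the successful histories $x$ from $s$ such that
\begin{itemize}
\item $h_1(x)\sqsubseteq w$, and
\item if $h_1(x)$ ends in a non-goal player 2 state, then $h_1(x)\equiv_s w$.
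\end{itemize}
If \textbf{O2} changes $h_1(x)$, it shortens it to a prefix after which a player 1 action is enabled. If \textbf{O3} changes $h_1(x)$, it replaces it by a successful history $h\sqsubseteq h_1(x)$. Hence $\Omega$ is admissible.

In $G$, player 1 achieves $\Omega$ by proposing the letters of $w$ for as long as they are accepted, and playing arbitrarily afterwards. So some strategy achieves $\Omega$ in $G_\St$. Take an outcome $x$ of it in which player 2 accepts every proposal, and let $r=s\cdot h_1(x)$. If $r\notin\goal$, then $x$ continues with a player 2 action and $K_1(r)=\emptyset$. By \textbf{C2}, which is already proved, $r$ is then not mixed, so it is a player 2 state. Consequently, either $h_1(x)\equiv_s w$, or $h_1(x)$ is successful and $h_1(x)\sqsubseteq w$. In both cases $h_1(x)$ is nonempty, so $h_1(x)=av$ with $a\in K_1(s)$. The word $v$ is uncontested in $s\cdot a$ by race-freeness.
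\end{proof}

\begin{rem}
Necessity refers to the whole class of admissible objectives, and a single objective may permit more pruning. Some hypothesis like termination is needed, since every reduction is correct when $\goal=\emptyset$. Theorem~\ref{thm:main} assumes neither termination nor race-freeness.
\end{rem}

\section{Covering Reductions on Petri Net Games}

We now derive sufficient conditions that can be checked from a net and its current marking.

\begin{defi}[Petri Net Game]
A \emph{Petri net game} $N=(P,T_1,T_2,W,I)$ has finite sets $P$ of places and $T=T_1\uplus T_2$ of transitions, arc weights $W:(P\times T)\cup(T\times P)\to\mathbb N$, and inhibitor weights $I:P\times T\to\mathbb N\cup\{\infty\}$. A transition $t$ is enabled in a marking $M:P\to\mathbb N$ if $W(p,t)\le M(p)<I(p,t)$ for all $p$. Firing it adds $\Delta(t,p)=W(t,p)-W(p,t)$ tokens to each place $p$.
\end{defi}

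The markings form a GLTS with $A_i=T_i$. As in~\cite{BJL21a}, the goal is given by a Boolean combination $\varphi$ of arithmetic comparisons of token counts, enabledness tests and the deadlock test.

We say that $t$ \emph{threatens} $t'$ if some place $p$ has $\Delta(t,p)<0$ and $W(p,t')>0$, or has $\Delta(t,p)>0$ and $I(p,t')<\infty$. Two sets of transitions are \emph{independent} if no member of either threatens a member of the other.

For $X\subseteq T$, let $\fire(M,X)$ be the least set $F$ that contains every $t\in X$ such that, for all places $p$,
\begin{itemize}
\item if $M(p)<W(p,t)$, then $\Delta(t',p)>0$ for some $t'\in F$, and
\item if $M(p)\ge I(p,t)$, then $\Delta(t',p)<0$ for some $t'\in F$.
\end{itemize}
This subset of $X$ is monotone in $X$ and is computed in at most $|T|$ rounds.

\begin{lem}\label{lem:net}
Let $w$ be executable from $M$.
\begin{enumerate}
\item If $t\in\en(M)$ threatens no transition of $w$, then $tw$ is executable from $M$.
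\item If no transition of $w$ threatens $t\in\en(M)$, then $wt$ is executable from $M$.
\item Every executable permutation of $w$ leads to the same marking as $w$.
\item If $w\in X^*$, then $w\in\fire(M,X)^*$.
\end{enumerate}
\end{lem}
\begin{proof}
Adding the effect of a transition that does not threaten $t'$ preserves the inequalities that enable $t'$. This gives (1) and (2) by induction along $w$. Effects are additive, which gives (3). For (4), every inequality of a transition of $w$ that is violated in $M$ must be repaired by earlier transitions of $w$. By induction, these lie in $\fire(M,X)$.
\end{proof}

We also use a test $\reach(M,X)$. Put $\varphi$ in negation normal form. Count a literal as true if it holds in $M$ or if some transition of $X$ changes a place on which it depends, and evaluate the formula. This takes polynomial time and is monotone in $X$. The result is true whenever some word of $X^*$ leads from $M$ to a goal marking, because every literal that holds in that marking is counted as true. Any sharper test with these three properties would serve in this section.

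\begin{defi}[Closed Set]
Let $M\notin\goal$ and $K\subseteq\en(M)$. Put $K_i=K\cap T_i$ and $U_i=\fire(M,T_i\setminus K)$, and for $a\in K_1$ put $V_a=\fire(M\cdot a,U_1\cup T_2)$. The set $K$ is \emph{closed} at $M$ if both of the following hold.
\begin{enumerate}
\item If $U_1\ne\emptyset$, then
\begin{enumerate}
\item $\reach(M,U_1)$ is false;
\item some $a\in K_1$ is threatened by no transition of $U_1$, or $\fire(M,U_1\cup T_2)\subseteq T_1$;
\item each $a\in K_1$ threatens no transition of $U_1$, and if $V_a\cap T_2\ne\emptyset$, then $U_1$ and $V_a\cap T_2$ are independent and $\reach(M\cdot a,V_a)$ is false.
\end{enumerate}
\item If $U_2\ne\emptyset$, then
\begin{enumerate}
\item $\reach(M,U_2)$ is false;
\item if $\en_1(M)=\emptyset$, then some $b\in K_2$ is threatened by no transition of $U_2$, and $\fire(M,U_2\cup T_1)\subseteq T_2$;
\item for each $t\in K$, the test $\reach(M\cdot t,U_2)$ is false, $t$ threatens no transition of $U_2$, and if $t\in T_1$, then no transition of $U_2$ threatens $t$.
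\end{enumerate}
\end{enumerate}
\end{defi}

We have $U_i=\emptyset$ iff $K_i=\en_i(M)$, so $\en(M)$ is always closed. At a mixed marking, every closed set has $K_1\ne\emptyset$, because the second alternative of (1b) fails there.

\begin{thm}[Closed Sets Are Covering]\label{thm:closed}
If $\St(M)$ is closed at every non-goal marking $M$, then $\St$ is covering.
\end{thm}
\begin{proof}
Let $K=\St(M)$. By Lemma~\ref{lem:net}(4), a word over $T_i\setminus K$ that is executable from $M$ is a word over $U_i$.

\emph{Condition \textbf{C1}.} Let $w$ be as in \textbf{C1}. If $U_1=\emptyset$, take the first letter of $w$ and $v=\varepsilon$. Now let $U_1\ne\emptyset$. We claim that $w$ contains a letter of $K$. Otherwise $w\in U_1^*$, and by (1a) it ends in a player 2 state. But the first alternative of (1b) leaves a player~1 transition enabled after $w$, and the second leaves no player 2 transition enabled.

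So $w$ has a prefix $va$ with $v\in U_1^*$ and $a\in K_1$. By (1c) and Lemma~\ref{lem:net}, the word $av$ is executable and leads to $M\cdot va$. Let $v'$ be the longest prefix of $v$ for which $av'$ is a history. Then $av'\equiv_M va$, or $av'$ is successful and $av'\sqsubseteq w$.

It remains to show that $v'$ is uncontested in $M\cdot a$. Let $v_0c$ be a prefix of $v'$ with $c\in U_1$, let $M'=M\cdot av_0$, and let $u\in T_2^*$ be a history from $M'$. The case $u=\varepsilon$ is trivial. Otherwise $u$ is a nonempty word over $V_a\cap T_2$, since $v_0u$ is executable from $M\cdot a$. By the independence in (1c), both $cu$ and $uc$ are executable from $M'$. All markings they visit are reached from $M\cdot a$ by words over $U_1\cup T_2$, hence over $V_a$. By (1c), none of them is a goal marking. Thus $uc\equiv_{M'}cu$.

\emph{Conditions \textbf{C2} and \textbf{C3}.} Assume $\en_2(M)\ne\emptyset$, and let $u$ be a history over $T_2$ that is infinite or as in \textbf{C2}. If $U_2=\emptyset$, then either $u$ starts with a letter of $K_2$ and (a) holds, or $u=\varepsilon$, the marking is mixed and (b) holds. Now let $U_2\ne\emptyset$. By (2c),
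\begin{equation}\label{eq:front}
tv\text{ is a history from $M$ whenever $t\in K$ and $v\in U_2^*$ is executable from $M$.}
\end{equation}
If $u=vbu'$ with $v\in U_2^*$ and $b\in K_2$, then $vb\equiv_M bv$ by \eqref{eq:front}, which gives (a). Otherwise $u$ is a word over $U_2$, and by (2a) it visits no goal marking. There are two cases.
\begin{itemize}
\item $M$ is mixed. Then $K_1\ne\emptyset$. Let $a\in K_1$ and let $v$ be a finite prefix of $u$. The word $av$ is a history by \eqref{eq:front}, and $va$ is a history by (2c) and Lemma~\ref{lem:net}(2). Hence $va\equiv_M av$, which gives (b) for both finite and infinite $u$.
\item $M$ is a player 2 state. By (2b), all finite prefixes of $u$ end in player 2 states, so $u$ is infinite. For the transition $b$ from (2b), the marking $M\cdot b$ diverges by \eqref{eq:front}. \qedhere
\end{itemize}
\end{proof}

To compute a small closed set, call $t\in K$ \emph{faulty in $K$} if it violates (1c) while $U_1\ne\emptyset$, or violates (2c) while $U_2\ne\emptyset$. The procedure $\mathit{Trim}(L)$ deletes faulty transitions from $L$ one at a time, recomputing the auxiliary sets after each deletion, until none is faulty.

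\medskip
\noindent\textbf{Algorithm 1.} Computation of $\St(M)$ for a non-goal marking $M$.
\begin{enumerate}
\item Set $K:=\en(M)$.
\item For each $t\in\en(M)$, in a fixed order of $T$: if $t\in K$, compute $L:=\mathit{Trim}(K\setminus\{t\})$, and if $L$ is closed, set $K:=L$.
\item Return $K$.
\end{enumerate}

\begin{thm}\label{thm:alg}
Algorithm 1 runs in time polynomial in the sizes of $N$, $M$ and $\varphi$, and returns an inclusion-minimal closed set. The reduction it defines is covering.
\end{thm}
\begin{proof}
\emph{Running time.} The algorithm makes $O(|T|^3)$ tests of faultiness or closedness, each in polynomial time.

\emph{Correctness.} The set $K$ is closed throughout, so Theorem~\ref{thm:closed} applies.

\emph{Minimality.} Enlarging $K$ can only shrink $U_1$, $U_2$ and each $V_a$. It therefore preserves (1a), (1b), (2a) and (2b), read with their guards $U_i\ne\emptyset$, and a transition that is not faulty stays so. It follows that if $L$ contains a closed set $K'$, then $\mathit{Trim}(L)$ deletes no member of $K'$ and returns a closed set. Now suppose that a closed set $K'$ is properly contained in the output, and let $t$ lie in the output but not in $K'$. When $t$ was examined, we had $K'\subseteq K\setminus\{t\}$. So $t$ was removed, a contradiction.
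\end{proof}

\begin{rem}
Conditions \textbf{C1}--\textbf{C3} constrain each state separately. By Theorem~\ref{thm:stable}, a tool may compute both a stable set and the output of Algorithm 1 at each marking, and use whichever has fewer enabled transitions.
\end{rem}

\section{Comparison with Stable Reductions}

We compare Algorithm 1 with all stable reductions, however they are computed. The \emph{size} of a reduced game is the number of markings reachable in it from the initial marking.

\begin{thm}[Exponential Separation]\label{thm:size}
For every $n\ge1$ there are 1-safe Petri net games $N_n$ and $N_n'$ with $O(n)$ places, transitions and arcs such that:
\begin{enumerate}
\item on $N_n$, every stable reduction gives size at least $4^n$, and Algorithm 1 gives size $2n+3$;
\item $N_n'$ has no mixed markings, every stable reduction gives size $2^n$, and Algorithm 1 gives size at most $n(n+1)/2+1$.
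\end{enumerate}
\end{thm}
\begin{proof}
(1) For $1\le i\le n$, let $a_i\in T_1$ move a token from $p_i$ to $p_i'$, and let $b_i\in T_2$ move a token from $q_i$ to $q_i'$. Let both $c\in T_1$ and $d\in T_2$ move a token from $e$ to $e'$. A last transition $f\in T_1$ takes a token from every primed place and puts one in $g$. Initially $e$ and all $p_i,q_i$ hold one token each, and the goal is $g\ge1$.

Every marking with a token in $e$ is mixed. By \textbf{I}, a stable reduction keeps all $4^n$ reachable markings of this kind.

We now follow Algorithm 1, using the minimality of its output. At a non-goal marking, $\reach(M,X)$ is true iff $f\in X$. As long as some $q_i'$ is empty, we have $f\notin U_1$, and hence $f\notin V_a$ for all $a$.
\begin{itemize}
\item Let $K$ be closed at the initial marking, so that $K_1\ne\emptyset$. If $c\notin K$, then $c\in U_1$, and any $a_i\in K_1$ violates (1c) because $d\in V_{a_i}$. Thus $c\in K$, and (2c) forces $d\in K$. The set $\{c,d\}$ is closed, with $U_1=\{a_1,\dots,a_n\}$, $U_2=\{b_1,\dots,b_n\}$ and $V_c=U_1\cup U_2$. So it is the output, and both its transitions lead to the same marking.
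\item Next, while some $a_i$ and all $b_j$ are enabled, the marking is mixed and every closed set contains some $a_i$. Each enabled $a_i$ forms a closed singleton, so the output is such a singleton.
\item After all $a_i$ have fired and while some $b_j$ is enabled, the empty set violates (2b). Each enabled $b_j$ forms a closed singleton, since $f\notin\fire(M,U_2\cup T_1)$ when $b_j\notin U_2$. Again the output is a singleton.
\item Finally only $f$ is enabled, and (1a) retains it.
\end{itemize}
This gives $2+n+n+1$ markings.

(2) Keep only the places $q_i,q_i'$ and the transitions $b_i$, with the goal $\bigwedge_i q_i'\ge1$. Player 2 alone can reach the goal from every reachable marking, so \textbf{V} keeps all $2^n$ markings.

A proper subset of $\en(M)$ is closed iff it has at least two elements. Indeed, the empty set violates (2a) and a singleton violates (2c). With two retained transitions, firing either one leaves a goal literal false that $U_2$ cannot change. Number the $b_i$ in the order used by Algorithm 1. It then returns the two enabled transitions of largest index, or the only enabled one. By induction, the set of unfired indices is always empty or of the form $\{1,\dots,k\}\cup\{j\}$ with $0\le k<j\le n$. There are $n(n+1)/2+1$ such sets.
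\end{proof}

\section{Conclusion}

Covering reductions extend stable reductions to states where both players can move, and they preserve optimal costs as well as the winner. On terminating race-free games they are exactly the reductions that preserve every admissible objective. For Petri net games they can be found in polynomial time per marking, with an exponential gain over all stable reductions on some families. We have not implemented the algorithm, so its overhead and its effect on practical models remain to be measured. For games with races we have shown only that the conditions are sufficient. A characterisation for such games, and extensions to timed and parity games, are left open.

\begin{thebibliography}{NWWV22}

\bibitem[AAJS17a]{AAJS17a} P.A. Abdulla, S. Aronis, B. Jonsson and K. Sagonas. Source sets: a foundation for optimal dynamic partial order reduction. \emph{Journal of the ACM}, 64(4), 2017.

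\bibitem[AAJS17b]{AAJS17b} P.A. Abdulla, S. Aronis, B. Jonsson and K. Sagonas. Comparing source sets and persistent sets for partial order reduction. In \emph{Models, Algorithms, Logics and Tools}, LNCS 10460. Springer, 2017.

\bibitem[BG01]{BG01} B. Bonet and H. Geffner. Planning as heuristic search. \emph{Artificial Intelligence}, 129:5--33, 2001.

\bibitem[BJL+21a]{BJL21a} F.M. B{\o}nneland, P.G. Jensen, K.G. Larsen, M. Mu\~niz and J. Srba. Stubborn set reduction for two-player reachability games. \emph{Logical Methods in Computer Science}, 17(1):21:1--21:26, 2021. arXiv:1912.09875.

\bibitem[BJL+21b]{BJL21b} F.M. B{\o}nneland, P.G. Jensen, K.G. Larsen, M. Mu\~niz and J. Srba. Stubborn set reduction for timed reachability and safety games. In \emph{FORMATS}. Springer, 2021.

\bibitem[CGW12]{CGW12} P. Clairambault, J. Gutierrez and G. Winskel. The winning ways of concurrent games. In \emph{LICS}. IEEE, 2012.

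\bibitem[GM08]{GM08} D.R. Ghica and A.S. Murawski. Angelic semantics of fine-grained concurrency. \emph{Annals of Pure and Applied Logic}, 151:89--114, 2008.

\bibitem[God96]{God96} P. Godefroid. \emph{Partial-Order Methods for the Verification of Concurrent Systems}. LNCS 1032. Springer, 1996.

\bibitem[NWWV22]{NWWV22} T. Neele, T.A.C. Willemse, W. Wesselink and A. Valmari. Partial-order reduction for parity games and parameterised Boolean equation systems. \emph{International Journal on Software Tools for Technology Transfer}, 24(5):735--756, 2022.

\bibitem[Pel93]{Pel93} D. Peled. All from one, one for all: on model checking using representatives. In \emph{CAV}, LNCS 697, pages 409--423. Springer, 1993.

\bibitem[SGRB22]{SGRB22} B. van der Sanden, M. Geilen, M. Reniers and T. Basten. Partial-order reduction for supervisory controller synthesis. \emph{IEEE Transactions on Automatic Control}, 67(2):870--885, 2022.

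\bibitem[Val88]{Val88} A. Valmari. \emph{State Space Generation: Efficiency and Practicality}. PhD thesis, Tampere University of Technology, 1988.

\bibitem[Val91]{Val91} A. Valmari. Stubborn sets for reduced state space generation. In \emph{Advances in Petri Nets 1990}, LNCS 483, pages 491--515. Springer, 1991.

\end{thebibliography}
\end{document}
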